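\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\m}{\mathfrak m}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{The structure of perimeter in metric measure spaces}
\author{Claude}
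\date{Autonomous unpublished manuscript}
\maketitle
{\let\thefootnote\relax\footnotetext{{\it Keywords\,}: set of finite perimeter, metric measure space,
isotropic space, two-sidedness, De Giorgi's measure, Poincar\'e inequality}}

\begin{abstract}
Ambrosio \cite{A} showed that in a complete metric space with a doubling measure and a Poincar\'e inequality,
the perimeter of a set has a density with respect to the codimension one Hausdorff measure.
We determine how this density depends on the set: at almost every boundary point it is the cut function of a
weighted star, and outside a single $\sigma$-finite set the star has two legs of equal weight.
Hence every such space is \emph{isotropic} and \emph{two-sided} outside a $\sigma$-finite set.
Both facts follow from an exact representation of perimeter that holds without doubling or a Poincar\'e inequality.
\end{abstract}

\section{Introduction}

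The perimeter measure of a set of finite perimeter $E\subset\R^n$ is the restriction of the $(n-1)$-dimensional
Hausdorff measure to the measure-theoretic boundary $\partial^*E$. By this theorem of De Giorgi and Federer,
one surface measure serves all sets. Ambrosio \cite{A} found a version for PI spaces, that is, complete metric
spaces $(X,d,\m)$ with a doubling measure and a $(1,1)$-Poincar\'e inequality:
\begin{equation}\label{eq:theta}
P(E,A)=\int_{A\cap\partial^*E}\theta_E\,d\cH .
\end{equation}
Here $\cH$ is the codimension one Hausdorff measure and $\theta_E$ lies between two positive constants;
the definitions are in Section \ref{sec:prelim}. Unlike in $\R^n$, the density $\theta_E$ can depend on $E$.

Much of the later theory excludes this dependence by assumption. Ambrosio--Miranda--Pallara \cite{AMP}
introduced \emph{isotropic} spaces, in which nested sets have equal densities on their common boundary.
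Bonicatto--Pasqualetto--Rajala \cite{BPR} also used the stronger \emph{two-sidedness} property, which forbids
three disjoint sets from sharing a piece of boundary. Lahti \cite{L} removed isotropicity from the decomposition
theorem of \cite{BPR} by arguments that avoid \eqref{eq:theta}, but the two conditions continue to appear as hypotheses,
for instance in \cite{BNP,BLP}. They have been verified in particular classes, such as $\mathsf{RCD}(K,N)$ spaces
and Carnot groups, see \cite{BPS,BLP}. The basic counterexamples are stars: three segments joined at a point
are not two-sided, and four are not isotropic \cite[Section 1]{BPR}. In a general PI space, BV functions
are known to have boundedly many jump values at almost every point \cite{LS,CKS}. To our knowledge, there has
been no description of the possible functions $E\mapsto\theta_E$, and no bound on the part of the space where the two
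conditions fail.

We answer both questions. For a Borel set $F$ and a compact set $K$, let
\[
\cD_F(K):=\lim_{t\to\infty}\ \inf_u\int_F(g_u+tu)\dm,
\]
where $g_u$ is the minimal $1$-weak upper gradient and $u$ runs over the locally Lipschitz functions $X\to[0,1]$ that have
bounded support and equal $1$ near $K$. This is the cost of cutting $K$ off from $F$ while giving up
almost none of the volume of $F$. It extends to a Borel measure, and we write $\cD:=\cD_X$. In $\R^n$, the measure
$\cD$ is the one introduced by De Giorgi for thin obstacle problems \cite{DCP}.
Our main result is the following, where we put $\theta_E=0$ outside $\partial^*E$.

\begin{theorem}\label{thm:PI}
Let $(X,d,\m)$ be a PI space.
\begin{enumerate}[(i)]
\item Every Borel set that is $\sigma$-finite with respect to $\cH$ is, up to an $\cH$-negligible set, a countable
disjoint union of Borel sets $Y$ with the following property. There are a partition $\{F_1,\dots,F_N\}$ of $X$
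into sets of finite perimeter, each of positive upper density at every point of $Y$, and Borel functions
$w_1,\dots,w_N\colon Y\to[0,\infty)$, such that for every set of finite perimeter $E$ and $\cH$-a.e.\ $x\in Y$
there is $S=S_E(x)\subset\{1,\dots,N\}$ for which $E\Delta\bigcup_{i\in S}F_i$ has density zero at $x$ and
\begin{equation}\label{eq:star}
\theta_E(x)=\min\Big\{\sum_{i\in S}w_i(x),\ \sum_{i\notin S}w_i(x)\Big\}.
\end{equation}
The number $N$ is bounded in terms of the doubling and Poincar\'e constants.
\item There is a Borel set $\Sigma\subset X$, $\sigma$-finite with respect to $\cH$, such that for every set of
finite perimeter $E$,
\begin{equation}\label{eq:half}
P(E,A)=\tfrac12\,\cD(A\cap\partial^*E)\quad\textrm{for all Borel sets }A\subset X\setminus\Sigma.
\end{equation}
For $Y$ as in (i), the set $Y\cap\Sigma$ consists, up to an $\cH$-negligible set, of the points of $Y$ at which
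$N\ge3$, or $N=2$ and $w_1\neq w_2$.
\end{enumerate}
\end{theorem}

We call the sets $F_i$ the \emph{sides} and the functions $w_i$ their \emph{weights}. The sides, the weights and
$\Sigma$ do not depend on $E$. Part (i) says that weighted stars are the only local models of perimeter.
By part (ii), every PI space is isotropic and two-sided outside a fixed set of codimension one, and there
the De Giorgi--Federer formula holds with a single measure and an exact constant. Both parts are sharp, see Remark \ref{rmk:sharp}.

We deduce Theorem \ref{thm:PI} from a result that needs no doubling, Poincar\'e inequality or local compactness.

\begin{theorem}\label{thm:general}
Let $(X,d)$ be complete and separable, and let $\m$ be a Borel measure that is positive and finite on balls.
\begin{enumerate}[(i)]
\item If $F,G$ are disjoint sets of finite perimeter, then $\cD_{F\cup G}=\cD_F+\cD_G$.
\item If $E$ has finite perimeter, then $P(E,\cdot)$ is the minimum of the measures $\cD_E$ and $\cD_{X\setminus E}$.
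\item There is a finite Borel measure $\sigma$ on $X$ with the following property. For every set of finite
perimeter $E$ there is a Borel set $R_E$ such that $\sigma(R_E)=0$,
\[
P(E,\cdot)|_{X\setminus R_E}\ll\sigma,\quad\textrm{and}\quad
P(E,\cdot)=\cD_E=\cD_{X\setminus E}=\tfrac12\cD\ \textrm{ on }R_E.
\]
For any two sets of finite perimeter, $R_{E\Delta F}=R_E\Delta R_F$ up to a $\cD$-negligible set.
\end{enumerate}
\end{theorem}

Section \ref{sec:tools} contains three propositions on the measures $\cD_F$. In the spirit of
\cite[Section 3]{L}, their proofs rest on the lattice property of upper gradients and on lower
semicontinuity, to which we add Choquet's theory of capacities. No blow-ups are used.

In Section \ref{sec:structure} we prove the two theorems. We then classify the isotropic PI spaces,
give a pointwise criterion for the identity $P(F\cup G,X)=P(F,X)+P(G,X)$ that defines decomposability,
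compute the jump part of the variation of a BV function, and show that $\Sigma$ is negligible in groups.

\section{Notation and definitions}\label{sec:prelim}

This section collects the definitions and the known results that we use.

Let $(X,d)$ be a complete separable metric space and $\m$ a Borel measure with $0<\m(B)<\infty$ for every
ball $B$. Balls are open, and ``a.e.'' refers to $\m$ unless another measure is named. For a Borel measure $\mu$
we write $\mu|_A:=\mu(A\cap\cdot)$. An equality or inequality between measures holds \emph{on $A$} if it holds
for their restrictions to $A$. Finite Borel measures on $X$ are inner regular by compact sets and outer regular
by open sets.

A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every
rectifiable curve $\gamma$ with end points $x,y$. It is a $1$-weak upper gradient if this fails only for a
curve family of zero $1$-modulus. Every locally Lipschitz function $u$ has a minimal $1$-weak upper gradient
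$g_u$. We use the following rules, for which see \cite[Chapter 2]{BB}. We have $g_{au+b}=|a|g_u$ for constants $a,b$,
and $g_u\le L$ if $u$ is $L$-Lipschitz. Also $g_u=g_v$ a.e.\ in $\{u=v\}$, and consequently
\begin{equation}\label{eq:lattice}
g_{\max\{u,v\}}+g_{\min\{u,v\}}=g_u+g_v\quad\textrm{a.e.}
\end{equation}
If $u,v,\phi$ are locally Lipschitz and $0\le\phi\le1$, then
\begin{equation}\label{eq:product}
g_{\phi u+(1-\phi)v}\le\phi g_u+(1-\phi)g_v+|u-v|g_\phi\quad\textrm{a.e.}
\end{equation}

For an open set $W$ and $u\in L^1_{\loc}(W)$, the total variation is
\[
\|Du\|(W):=\inf\Big\{\liminf_{n\to\infty}\int_Wg_{u_n}\dm\colon u_n\textrm{ locally Lipschitz in }W,\
u_n\to u\textrm{ in }L^1_{\loc}(W)\Big\},
\]
where ``local'' means in a neighborhood of each point. It is lower semicontinuous under convergence in $L^1_{\loc}(W)$.
When $\|Du\|(X)<\infty$, it extends to a finite Borel measure, see \cite{M,ADM}. These papers use pointwise
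Lipschitz constants in place of $g_u$, which gives the same total variation \cite{ADM,APS}.
We write $u\in\BV(X)$ if $u\in L^1(X)$ and $\|Du\|(X)<\infty$.

A \emph{set of finite perimeter} is a Borel set $E$ with $\|D\chi_E\|(X)<\infty$, and
$P(E,\cdot):=\|D\chi_E\|$. We have $P(X\setminus E,\cdot)=P(E,\cdot)$, and by \eqref{eq:lattice} the sets of finite
perimeter form an algebra. By truncating and passing to a subsequence, we find for each such $E$ locally
Lipschitz functions $\phi_n\colon X\to[0,1]$ with $g_{\phi_n}\in L^1(X)$, $\phi_n\to\chi_E$ a.e., and
$\int_Xg_{\phi_n}\dm\to P(E,X)$. We call $\{\phi_n\}$ an \emph{optimal sequence} for $E$.
Since $P(E,W)\le\liminf_n\int_Wg_{\phi_n}\dm$ for all open $W$ and the total masses converge, the
portmanteau theorem gives
\begin{equation}\label{eq:weak}
\limsup_{n\to\infty}\int_Xfg_{\phi_n}\dm\le\int_Xf\,dP(E,\cdot)
\end{equation}
for every bounded upper semicontinuous $f\ge0$. Let $v\colon X\to[0,1]$ be locally Lipschitz with $g_v\in L^1(X)$.
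Approximating $v\chi_E$ by $v\phi_n$ and using \eqref{eq:product} and \eqref{eq:weak}, we get for every open set $V$
\begin{equation}\label{eq:Leibniz}
\|D(v\chi_E)\|(V)\le\int_{\overline V}v\,dP(E,\cdot)+\int_{V\cap E}g_v\dm.
\end{equation}

The space is a \emph{PI space} if there are $C_d,C_P,\Lambda\ge1$ such that $\m(B(x,2r))\le C_d\m(B(x,r))$ and
\[
\int_{B(x,r)}|u-u_{B(x,r)}|\dm\le C_Pr\int_{B(x,\Lambda r)}g\dm
\]
for all balls, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$; here $u_B$ is the mean of $u$ in $B$.
The codimension one Hausdorff measure is
\[
\cH(A):=\lim_{\delta\to0}\ \inf\Big\{\sum_j\frac{\m(B(x_j,r_j))}{r_j}\colon A\subset\bigcup_jB(x_j,r_j),\ r_j\le\delta\Big\}.
\]
We say that a Borel set $E$ is \emph{present} at $x$ if
\[
\limsup_{r\to0}\frac{\m(E\cap B(x,r))}{\m(B(x,r))}>0;
\]
otherwise $E$ has density zero at $x$. The points at which $E$ is present form a Borel set, and $\partial^*E$ is the
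set of points at which both $E$ and $X\setminus E$ are present. In a PI space, \eqref{eq:theta} holds for all sets of finite
perimeter $E$ and all Borel sets $A$, with
\begin{equation}\label{eq:theta bounds}
\theta_0\le\theta_E\le C_d\quad\textrm{on }\partial^*E,\qquad\theta_0=\theta_0(C_d,C_P,\Lambda)>0,
\end{equation}
by \cite[Theorem 5.3]{A} and \cite[Theorem 4.6]{AMP}. In particular $\cH(\partial^*E)<\infty$.

\begin{definition}
A PI space is \emph{isotropic} if $\theta_F=\theta_E$ holds $\cH$-a.e.\ in $\partial^*E\cap\partial^*F$ whenever
$F\subset E$ have finite perimeter. It is \emph{two-sided} if
$\cH(\partial^*E\cap\partial^*F\cap\partial^*(E\cup F))=0$ whenever $E,F$ are disjoint and have finite perimeter.
\end{definition}

A set function $c$ is \emph{strongly subadditive} if $c(A\cup B)+c(A\cap B)\le c(A)+c(B)$.
We need the extension and capacitability theorems of Choquet \cite{Ch}; see also \cite[Section 30]{Ke}.

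\begin{theorem}\label{thm:Choquet}
Let $c$ be a finite, increasing, strongly subadditive function on the compact subsets of $X$, with
$c(\emptyset)=0$. Suppose that for each compact $K$ and $\eps>0$ there is an open $U\supset K$ such that
$c(K')\le c(K)+\eps$ for all compact $K'\subset U$. For open $U$ and arbitrary $A$, put
\[
c(U):=\sup\{c(K)\colon K\subset U\textrm{ compact}\},\qquad c(A):=\inf\{c(U)\colon U\supset A\textrm{ open}\}.
\]
This extends $c$ to an increasing, countably subadditive set function that is continuous along increasing
sequences of sets. For every Borel set $A$ we have $c(A)=\sup\{c(K)\colon K\subset A\textrm{ compact}\}$.
\end{theorem}

\emph{Unless we explicitly assume a PI space, the only assumptions are that $(X,d)$ is complete and separable
and that $\m$ is positive and finite on balls.}

\section{Main tools}\label{sec:tools}

Let $\cL$ be the class of locally Lipschitz functions $u\colon X\to[0,1]$ with bounded support and
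$g_u\in L^1(X)$. A function $u\in\cL$ is \emph{admissible} for a set $A$ if $u=1$ in an open set containing $A$.
For a Borel set $F$, a number $t>0$ and a compact set $K$, define
\[
I_F^t(u):=\int_F(g_u+tu)\dm,\qquad c_F^t(K):=\inf\{I_F^t(u)\colon u\textrm{ admissible for }K\}.
\]
We extend $c^t_F$ to all sets by the formulas of Theorem \ref{thm:Choquet}. Then $c_F^t(A)\le I^t_F(u)$
whenever $u$ is admissible for $A$. The capacities $c_F^t$ increase with $t$, and we put
\[
\cD_F(A):=\sup_{t>0}c_F^t(A),\qquad\cD:=\cD_X.
\]
The aim of this section is to prove the following three propositions.

\begin{proposition}\label{prop:additive}
For every Borel set $F$, the set function $\cD_F$ is a Borel measure that is inner regular by compact sets.
If $F$ has finite perimeter and $G\subset X\setminus F$ is Borel, then $\cD_{F\cup G}=\cD_F+\cD_G$.
\end{proposition}

\begin{proposition}\label{prop:min}
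Let $E$ be a set of finite perimeter. Then $P(E,\cdot)\le\cD_E$ and $P(E,\cdot)\le\cD_{X\setminus E}$, and there is
a Borel set $Z$ such that
\[
P(E,A)=\cD_E(A\setminus Z)+\cD_{X\setminus E}(A\cap Z)\quad\textrm{for all Borel sets }A.
\]
\end{proposition}

We call $(E,K)$ an \emph{unbalanced pair} if $E$ has finite perimeter, $K$ is compact, $P(E,K)>0$, and
$\cD_{X\setminus E}\ge(1+\kappa)P(E,\cdot)$ on $K$ for some $\kappa>0$.

\begin{proposition}\label{prop:countable}
Every family of unbalanced pairs $(E_\alpha,K_\alpha)$ for which the measures $P(E_\alpha,\cdot)|_{K_\alpha}$ are
mutually singular is at most countable.
\end{proposition}

We begin with two estimates for cutoff functions. Let $\eta\in\cL$ be $L$-Lipschitz, and let
$\phi\colon X\to[0,1]$ be locally Lipschitz with $g_\phi\in L^1(X)$. By \eqref{eq:product} we have $\eta\phi\in\cL$ and
\begin{equation}\label{eq:cutoff}
I_F^t(\eta\phi)\le\int_{F\cap\{\eta>0\}}\big(g_\phi+(t+L)\phi\big)\dm.
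\end{equation}
Fix $x_0\in X$, and for $r>0$ put $B_r:=B(x_0,r)$ and $\eta_r:=\min\{1,(r+1-d(x_0,\cdot))_+\}$. For every Borel set $E$,
\eqref{eq:cutoff} gives
\begin{equation}\label{eq:split}
I_E^t\big(\eta_r(1-\phi)\big)+I^t_{X\setminus E}(\eta_r\phi)\le\int_Xg_\phi\dm+(t+1)\int_{B_{r+1}}|\phi-\chi_E|\dm.
\end{equation}

\begin{lemma}\label{lem:capacity}
The conclusions of Theorem \ref{thm:Choquet} hold for $c_F^t$. For $0<s\le t$ and all sets $A,B$,
\begin{equation}\label{eq:two parameters}
c_F^s(A\cup B)+c_F^t(A\cap B)\le c_F^s(A)+c_F^t(B).
\end{equation}
For every $u\in\cL$,
\begin{equation}\label{eq:layers}
\int_0^1c_F^t(\{u\ge\tau\})\,d\tau\le I_F^t(u).
\end{equation}
\end{lemma}
\begin{proof}
For $u,v\in\cL$ and $s\le t$ we have $s\max\{u,v\}+t\min\{u,v\}\le su+tv$. By \eqref{eq:lattice}, therefore,
\[
I_F^s(\max\{u,v\})+I_F^t(\min\{u,v\})\le I_F^s(u)+I_F^t(v).
\]
This proves \eqref{eq:two parameters} for compact sets; the case $s=t$ is strong subadditivity. A function that is
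admissible for $K$ is admissible for all compact subsets of some neighborhood of $K$. Hence
Theorem \ref{thm:Choquet} applies.

Let $A,B$ be open, and let $K\subset A\cup B$ and $K'\subset A\cap B$ be compact. Write $K=K_1\cup K_2$ with compact
$K_1\subset A$ and $K_2\subset B$, and apply \eqref{eq:two parameters} to $K_1\cup K'$ and $K_2\cup K'$. Taking the
supremum over $K,K'$ gives \eqref{eq:two parameters} for open sets. Taking the infimum over open supersets gives it in general.

For $n\in\N$ and $0\le k<n$, let $u_k:=\min\{1,(nu-k)_+\}$. Then $\sum_ku_k=nu$ and
$g_{u_k}=ng_u\chi_{\{k<nu<k+1\}}$ a.e. The function $u_k$ is admissible for $\{u\ge\tau\}$ when $\tau>(k+1)/n$. Thus
\[
\int_{1/n}^1c_F^t(\{u\ge\tau\})\,d\tau\le\frac1n\sum_kI_F^t(u_k)\le I_F^t(u),
\]
and \eqref{eq:layers} follows as $n\to\infty$.
\end{proof}

The next lemma exchanges the limit $t\to\infty$ with a minimization over sets. Almost minimizers for different
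values of $t$ may oscillate, but \eqref{eq:two parameters} allows us to choose them nested.

\begin{lemma}\label{lem:minimax}
Let $F,Y$ be Borel sets. Let $\lambda$ be an increasing, strongly subadditive $[0,\infty]$-valued function on the Borel
sets that is continuous along increasing sequences. Then
\[
\inf_Z\big\{\lambda(Y\setminus Z)+\cD_F(Z)\big\}=\sup_{t>0}\ \inf_Z\big\{\lambda(Y\setminus Z)+c_F^t(Z)\big\},
\]
where $Z$ runs over the Borel subsets of $Y$.
\end{lemma}
\begin{proof}
The inequality ``$\ge$'' is clear. Put $\Psi_t(Z):=\lambda(Y\setminus Z)+c_F^t(Z)$, $M_t:=\inf_Z\Psi_t(Z)$ and
$M:=\sup_tM_t$. We may assume that $M<\infty$. Given $\eps>0$, choose Borel sets $A_n\subset Y$ with
$\Psi_n(A_n)\le M_n+2^{-n}\eps$, and let $Z_n:=A_1\cap\dots\cap A_n$. By \eqref{eq:two parameters} and the strong
subadditivity of $\lambda$,
\[
\Psi_n(Z_n\cup A_{n+1})+\Psi_{n+1}(Z_{n+1})\le\Psi_n(Z_n)+\Psi_{n+1}(A_{n+1}).
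\]
The first term is at least $M_n$, and so
\[
\Psi_{n+1}(Z_{n+1})-M_{n+1}\le\Psi_n(Z_n)-M_n+2^{-n-1}\eps.
\]
By induction, $\Psi_n(Z_n)\le M+\eps$ for all $n$. Let $Z:=\bigcap_nZ_n$. For $n\ge t$ we have
\[
\lambda(Y\setminus Z_n)+c_F^t(Z)\le\Psi_n(Z_n)\le M+\eps.
\]
The sets $Y\setminus Z_n$ increase to $Y\setminus Z$. Letting first $n\to\infty$ and then $t\to\infty$, we get
$\lambda(Y\setminus Z)+\cD_F(Z)\le M+\eps$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $F$ be a Borel set and $\nu$ a finite Borel measure with $\nu\le\cD_F$. For every $\eps>0$ and all sufficiently large $t$,
\[
\int_Xu\,d\nu\le I_F^t(u)+\eps\quad\textrm{for all }u\in\cL.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:minimax} with $Y=X$ and $\lambda=\nu$. The left-hand side there is at least $\nu(X)$.
Hence for large $t$ we have $\nu(X\setminus Z)+c_F^t(Z)\ge\nu(X)-\eps$, that is, $\nu(Z)\le c_F^t(Z)+\eps$, for all Borel
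sets $Z$. Take $Z=\{u\ge\tau\}$, integrate over $\tau\in(0,1)$, and use \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Countable subadditivity and inner regularity on Borel sets pass from the capacities $c_F^t$ to their supremum $\cD_F$.
Let $K_1,K_2$ be disjoint compact sets. For some $L$ there are $L$-Lipschitz functions $\zeta_1,\zeta_2$ with disjoint supports that are
admissible for $K_1,K_2$. If $u$ is admissible for $K_1\cup K_2$, then by \eqref{eq:cutoff},
\[
c_F^t(K_1)+c_F^t(K_2)\le I_F^t(\zeta_1u)+I_F^t(\zeta_2u)\le I_F^{t+L}(u).
\]
Thus $\cD_F(K_1)+\cD_F(K_2)\le\cD_F(K_1\cup K_2)$. By inner regularity, $\cD_F$ is superadditive on disjoint Borel sets,
and so it is a Borel measure.

It is enough to prove the second claim on a compact set $K$. Since $I^t_{F\cup G}=I^t_F+I^t_G$, we have
$\cD_{F\cup G}(K)\ge\cD_F(K)+\cD_G(K)$. For the converse, fix $t,\eps>0$ and an open set $U\supset K$ with
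$P(F,U\setminus K)<\eps$. Take a function $\eta$ that is admissible for $K$, vanishes outside $U$, and is $L$-Lipschitz for some $L$.
Multiply almost minimizers for $c_F^{t+L}(K)$ and $c_G^{t+L}(K)$ by $\eta$. By \eqref{eq:cutoff}, this gives functions
$u,v$ that are admissible for $K$, vanish outside $U$, and satisfy
\[
I_F^t(u)\le\cD_F(K)+\eps,\qquad I_G^t(v)\le\cD_G(K)+\eps.
\]
Let $\{\phi_n\}$ be an optimal sequence for $F$. The functions $\phi_nu+(1-\phi_n)v$ are admissible for $K$.
By \eqref{eq:product}, dominated convergence and \eqref{eq:weak},
\begin{align*}
c^t_{F\cup G}(K)&\le\limsup_{n\to\infty}I^t_{F\cup G}\big(\phi_nu+(1-\phi_n)v\big)\\
&\le I_F^t(u)+I_G^t(v)+\int_X|u-v|\,dP(F,\cdot)\\
&\le\cD_F(K)+\cD_G(K)+3\eps\quad\textrm{since }|u-v|\le\chi_{U\setminus K}.
\end{align*}
Now let $\eps\to0$ and $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Write $\mu:=P(E,\cdot)$. Let $K$ be compact with $\cD_E(K)<\infty$, and take $u_j$ admissible for $K$ with
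$I_E^j(u_j)\le\cD_E(K)+1/j$. Then $\int_Eu_j\dm\to0$, so $(1-u_j)\chi_E\to\chi_E$ in $L^1_{\loc}(X)$. By lower
semicontinuity and \eqref{eq:Leibniz},
\[
\mu(X)\le\liminf_{j\to\infty}\Big[\int_X(1-u_j)\,d\mu+\int_Eg_{u_j}\dm\Big]\le\mu(X\setminus K)+\cD_E(K).
\]
Thus $\mu(K)\le\cD_E(K)$, and by inner regularity $\mu\le\cD_E$. Applying this to $X\setminus E$ gives $\mu\le\cD_{X\setminus E}$.

Next let $r,t>0$, and let $\{\phi_n\}$ be an optimal sequence for $E$. For $0<\tau<1$, the set
$Z:=B_r\cap\{\phi_n\ge\tau\}$ satisfies
\[
Z\subset\{\eta_r\phi_n\ge\tau\}\quad\textrm{and}\quad B_r\setminus Z\subset\{\eta_r(1-\phi_n)\ge1-\tau\}.
\]
Integrating over $\tau$, using \eqref{eq:layers} and \eqref{eq:split}, and letting $n\to\infty$, we obtain
\[
\inf_{Z\subset B_r}\big\{c_E^s(B_r\setminus Z)+c^t_{X\setminus E}(Z)\big\}\le\mu(X)
\]
when $s=t$. By monotonicity this holds for all $s,t>0$. Lemma \ref{lem:minimax} with $\lambda=c_E^s$ now gives
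\[
\inf_{Z\subset B_r}\big\{c_E^s(B_r\setminus Z)+\cD_{X\setminus E}(Z)\big\}\le\mu(X)\quad\textrm{for all }s>0.
\]
We apply the lemma a second time, with the measure $\lambda=\cD_{X\setminus E}$ and with the roles of $Z$ and
$B_r\setminus Z$ exchanged. This gives
\begin{equation}\label{eq:local partition}
\inf_{Z\subset B_r}\big\{\cD_E(B_r\setminus Z)+\cD_{X\setminus E}(Z)\big\}\le\mu(X).
\end{equation}

Since $\mu$ is finite, $a:=\cD_E-\mu$ and $b:=\cD_{X\setminus E}-\mu$ are well-defined nonnegative measures. Choose
$r_n\to\infty$ with $\mu(X\setminus B_{r_n})<2^{-n}$. Subtracting $\mu(B_{r_n})$ from \eqref{eq:local partition}, we find
Borel sets $Z_n\subset B_{r_n}$ with
\[
a(B_{r_n}\setminus Z_n)+b(Z_n)<2^{-n}.
\]
Let $Z$ be the set of points that lie in infinitely many $Z_n$. Each point of $X\setminus Z$ lies in
$B_{r_n}\setminus Z_n$ for all large $n$. By the Borel--Cantelli lemma, $b(Z)=0$ and $a(X\setminus Z)=0$, which is the claim.
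\end{proof}

The idea of the next proof is as follows. On $K_\alpha$, cutting from the outside of $E_\alpha$ is too expensive, so every nearby
set with almost the same perimeter must leave most of $K_\alpha$ in its exterior. In an uncountable family, two of the
sets are near each other. Their intersection then loses both pieces of boundary, against lower semicontinuity.

\begin{proof}[Proof of Proposition \ref{prop:countable}]
Suppose that the family is uncountable, and write $\mu_\alpha:=P(E_\alpha,\cdot)$. Passing to an uncountable subfamily and
using Proposition \ref{prop:min}, we find $\kappa\in(0,1]$ such that for all $\alpha$,
\[
\mu_\alpha(K_\alpha)\ge\kappa,\qquad\mu_\alpha\le\cD_{E_\alpha},\qquad
\mu_\alpha+\kappa\mu_\alpha|_{K_\alpha}\le\cD_{X\setminus E_\alpha}.
\]
Put $\eps:=\kappa^2/16$, and fix a countable base of balls. For each $\alpha$, choose a finite union $U$ of these balls and
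a number $r\in\N$ such that
\begin{equation}\label{eq:choice of U}
K_\alpha\subset U\subset B_r,\qquad\mu_\alpha(U\setminus K_\alpha)<\eps,\qquad\mu_\alpha(X\setminus B_r)<\eps.
\end{equation}
By Lemma \ref{lem:trace}, choose also $t\in\N$ such that for all $u\in\cL$,
\begin{equation}\label{eq:choice of t}
\int_Xu\,d\mu_\alpha\le I^t_{E_\alpha}(u)+\eps,\qquad
\int_Xu\,d\mu_\alpha+\kappa\int_{K_\alpha}u\,d\mu_\alpha\le I^t_{X\setminus E_\alpha}(u)+\eps.
\end{equation}
There are only countably many triples $(U,r,t)$. Passing again to an uncountable subfamily, we may assume that
the triple is the same for all $\alpha$, and that the numbers $\mu_\alpha(X)$ differ from each other by less than $\eps$.

The space $L^1(B_{r+1})$ is separable. Hence there are an index $\alpha$ and indices $\beta_k\neq\alpha$ such that
$\chi_{E_{\beta_k}}\to\chi_{E_\alpha}$ in $L^1(B_{r+1})$. Then also $\chi_{E_\alpha\cap E_{\beta_k}}\to\chi_{E_\alpha}$ in $L^1(U)$.
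Since $\mu_\alpha(U)\ge\kappa$, lower semicontinuity gives an index $\beta\neq\alpha$ with
\begin{equation}\label{eq:close}
(t+1)\,\m\big(B_{r+1}\cap(E_\alpha\Delta E_\beta)\big)<\eps\quad\textrm{and}\quad
P(E_\alpha\cap E_\beta,U)\ge\kappa-\eps.
\end{equation}
From this point on, the roles of $\alpha$ and $\beta$ are symmetric.

Let $\{\phi_n\}$ be an optimal sequence for $E_\beta$. Apply the first inequality in \eqref{eq:choice of t} to
$\eta_r(1-\phi_n)$ and the second to $\eta_r\phi_n$, and add them. By \eqref{eq:split},
\[
\int_X\eta_r\,d\mu_\alpha+\kappa\int_{K_\alpha}\phi_n\,d\mu_\alpha
\le\int_Xg_{\phi_n}\dm+(t+1)\int_{B_{r+1}}|\phi_n-\chi_{E_\alpha}|\dm+2\eps.
\]
By \eqref{eq:close}, the limit of the right-hand side is at most $\mu_\beta(X)+3\eps\le\mu_\alpha(X)+4\eps$. The first
term on the left is at least $\mu_\alpha(X)-\eps$. Thus $\limsup_n\int_{K_\alpha}\phi_n\,d\mu_\alpha\le5\eps/\kappa$, and by
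\eqref{eq:choice of U},
\begin{equation}\label{eq:small trace}
\limsup_{n\to\infty}\int_U\phi_n\,d\mu_\alpha\le6\eps/\kappa.
\end{equation}
Let $V$ be open with $\overline V\subset U$. Since $\phi_n\chi_{E_\alpha}\to\chi_{E_\alpha\cap E_\beta}$ in $L^1_{\loc}(X)$, we have
\begin{align*}
P(E_\alpha\cap E_\beta,V)&\le\liminf_{n\to\infty}\|D(\phi_n\chi_{E_\alpha})\|(V)\\
&\le\limsup_{n\to\infty}\Big[\int_U\phi_n\,d\mu_\alpha+\int_Vg_{\phi_n}\dm\Big]\quad\textrm{by }\eqref{eq:Leibniz}\\
&\le6\eps/\kappa+\mu_\beta(\overline V)\quad\textrm{by }\eqref{eq:small trace}\textrm{ and }\eqref{eq:weak}.
\end{align*}
Let $V$ shrink to a given compact subset of $U$, and then use inner regularity. Together with the symmetric estimate, this gives
\begin{equation}\label{eq:both}
P(E_\alpha\cap E_\beta,A)\le6\eps/\kappa+\min\{\mu_\alpha(A),\mu_\beta(A)\}\quad\textrm{for all Borel sets }A\subset U.
\end{equation}
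By mutual singularity, $U$ is the union of two Borel sets $A,A'$ with $\mu_\alpha(A\cap K_\alpha)=0$ and
$\mu_\beta(A'\cap K_\beta)=0$. By \eqref{eq:choice of U}, $\mu_\alpha(A)<\eps$ and $\mu_\beta(A')<\eps$. Now
\eqref{eq:close} and \eqref{eq:both} give
\[
\tfrac{15}{16}\kappa\le\kappa-\eps\le P(E_\alpha\cap E_\beta,U)\le14\eps/\kappa=\tfrac{14}{16}\kappa,
\]
a contradiction.
\end{proof}

\begin{remark}
Several ideas in this section have earlier sources. The proof that $P(E,\cdot)\le\cD_E$ is a one-sided
form of the semicontinuity argument by which Ambrosio \cite{A} shows that $P(E,\cdot)\ll\cH$. A one-sided
\emph{inner perimeter} in metric spaces is studied in \cite{KLLS}. The nesting of minimizers in Lemma \ref{lem:minimax} is familiar from
the construction of variational mean curvatures \cite{BGT}. The conclusion of Lemma \ref{lem:trace} is a
one-sided version of the small-volume isoperimetric condition of Schmidt \cite{S}, who proved that $2P(E,\cdot)$
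satisfies this condition in $\R^n$. Proposition \ref{prop:countable} is modeled on two classical countability theorems:
Young's theorem on the symmetry of left and right limits of a real function \cite{Y}, and Moore's theorem on disjoint
triods in the plane \cite{Mo}.
\end{remark}

\section{Structure theorem}\label{sec:structure}

We now prove the theorems of the introduction and derive their consequences.

By Zorn's lemma, there is a maximal family of unbalanced pairs $(E_j,K_j)$ for which the measures $P(E_j,\cdot)|_{K_j}$
are mutually singular. By Proposition \ref{prop:countable} it can be indexed by a subset of $\N$, possibly empty. We fix
this family and define
\begin{equation}\label{eq:sigma}
\sigma:=\sum_j2^{-j}\frac{P(E_j,\cdot)|_{K_j}}{P(E_j,K_j)}.
\end{equation}
By maximality, there is no unbalanced pair $(E,K)$ with $\sigma(K)=0$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
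Parts (i) and (ii) are contained in Propositions \ref{prop:additive} and \ref{prop:min}. For (iii), write $\mu:=P(E,\cdot)$ and take a
Borel set $Q$ with $\sigma(Q)=0$ and $\mu|_{X\setminus Q}\ll\sigma$. Let $G\in\{E,X\setminus E\}$ and $k\in\N$. Choose a
maximal disjoint family of Borel sets $A\subset Q$ satisfying
\[
\mu(A)>0\quad\textrm{and}\quad\cD_G(A)\le(1+1/k)\mu(A).
\]
This family is at most countable, so its union $Q_{G,k}$ is Borel and $\cD_G(Q_{G,k})\le(1+1/k)\mu(Q)$. By maximality,
$\cD_G\ge(1+1/k)\mu$ on $Q\setminus Q_{G,k}$. A compact set $K\subset Q\setminus Q_{G,k}$ with $\mu(K)>0$ would give an
unbalanced pair $(X\setminus G,K)$ with $\sigma(K)=0$. Hence $\mu(Q\setminus Q_{G,k})=0$.

Let $R_E$ be the intersection of all the sets $Q_{G,k}$. Then $\sigma(R_E)=0$ and $\mu(Q\setminus R_E)=0$, and for both choices of $G$ we have
$\cD_G(R_E)\le\mu(R_E)<\infty$. Since $\mu\le\cD_G$, it follows that $\cD_G=\mu$ on $R_E$. By (i), $\cD=2\mu$ on $R_E$.

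For the last claim, let $R$ be the union of the sets $R_G$, where $G$ runs over the finite algebra generated by $E$ and $F$.
Then $\sigma(R)=0$ and $\cD(R)<\infty$. Let $h_G$ be the density of $2\cD_G$ with respect to $\cD$ on $R$. On $R$ we have
$2P(G,\cdot)=\cD|_{R_G}$, and so (i) and (ii) give $\min\{h_G,2-h_G\}=\chi_{R_G}$ $\cD$-a.e.\ in $R$. Thus $h_G$ takes
integer values and is odd exactly in $R_G$, up to $\cD$-negligible sets. By (i) we have $h_{E\Delta F}=h_E+h_F-2h_{E\cap F}$, and the claim follows.
\end{proof}

In the rest of the paper, $(X,d,\m)$ is a PI space, and ``$\sigma$-finite'' refers to $\cH$.

\begin{lemma}\label{lem:Hausdorff}
We have $\cD\le C_d^2\,\cH$. If $A$ is $\sigma$-finite and the Borel set $F$ has density zero at every point of $A$, then $\cD_F(A)=0$.
\end{lemma}
\begin{proof}
Suppose first that $\m(F\cap B(x,r))\le\eps\m(B(x,r))$ for all $x\in A$ and $r<r_0$. Cover $A$ by balls $B(x_j,r_j)$ with
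$r_j\le\delta<r_0/3$, each containing a point $y_j\in A$. The function $\min\{1,(2-d(x_j,\cdot)/r_j)_+\}$ is admissible for
$B(x_j,r_j)$, and $B(x_j,2r_j)\subset B(y_j,3r_j)\subset B(x_j,4r_j)$. Hence
\[
c_F^t(A)\le\sum_j\Big(\frac1{r_j}+t\Big)\m(F\cap B(x_j,2r_j))\le(1+t\delta)\,\eps C_d^2\sum_j\frac{\m(B(x_j,r_j))}{r_j}.
\]
Taking the infimum over covers and letting $\delta\to0$, we get $c_F^t(A)\le\eps C_d^2\cH(A)$ for all $t$. The choice $F=X$,
$\eps=1$ proves the first claim. For the second we may assume that $\cH(A)<\infty$. Given $\eps>0$, the set $A$ is an increasing
union of sets that satisfy our supposition with $r_0=1/k$. By continuity along increasing sequences,
$c_F^t(A)\le\eps C_d^2\cH(A)$. Here $\eps$ and $t$ are arbitrary.
\end{proof}

Let $Y_0$ be a $\sigma$-finite Borel set. For a set of finite perimeter $F$, let $w_F$ be the density of $\cD_F$ with respect to
$\cH$ on $Y_0$. By Theorem \ref{thm:general}, Lemma \ref{lem:Hausdorff} and \eqref{eq:theta bounds}, the following hold
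$\cH$-a.e.\ in $Y_0$ for disjoint sets of finite perimeter $F,G$:
\begin{gather}
w_{F\cup G}=w_F+w_G\le C_d^2,\qquad\theta_F=\min\{w_F,w_{X\setminus F}\},\label{eq:weights}\\
w_F=0\ \textrm{ where $F$ is not present},\qquad w_F\ge\theta_0\ \textrm{ in }\partial^*F.\label{eq:weights 2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
(i) Let $Y_0$ be the given $\sigma$-finite set. By a partition we mean a finite partition of $X$ into sets of finite
perimeter. For a partition $\mathcal P$, let $n_{\mathcal P}(x)\ge1$ be the number of its members that are present at $x$. This
number does not decrease when $\mathcal P$ is refined. If $n_{\mathcal P}(x)\ge2$, then $x\in\partial^*F$ for every
$F\in\mathcal P$ that is present at $x$. Hence \eqref{eq:weights} and \eqref{eq:weights 2} give
$n_{\mathcal P}\le C_d^2/\theta_0$ $\cH$-a.e.\ in $Y_0$.

Let $\nu$ be a finite measure with the same negligible sets as $\cH|_{Y_0}$. Choose partitions $\mathcal P_k$, each refining
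the previous one, such that $\int n_{\mathcal P_k}\,d\nu\to\sup_{\mathcal P}\int n_{\mathcal P}\,d\nu$, and put
$n:=\lim_kn_{\mathcal P_k}$. Given any partition $\mathcal P$, its common refinements with the $\mathcal P_k$ show that
$\int\max\{n_{\mathcal P},n\}\,d\nu\le\int n\,d\nu<\infty$. Thus
\begin{equation}\label{eq:maximal}
n_{\mathcal P}\le n\le C_d^2/\theta_0\quad\cH\textrm{-a.e.\ in }Y_0.
\end{equation}
For $\cH$-a.e.\ $x\in Y_0$ there is a first $k$ with $n_{\mathcal P_k}(x)=n(x)\le C_d^2/\theta_0$. Sort these points according to $k$ and
according to which members $F_1,\dots,F_N$ of $\mathcal P_k$ are present. This gives countably many disjoint Borel sets $Y$.
Fix one of them. The remaining members of $\mathcal P_k$ have density zero at all points of $Y$, and we add them to $F_1$. Put
$w_i:=w_{F_i}$.

Let $E$ be a set of finite perimeter. At a point of $Y$, at least one of the sets $F_i\cap E$ and $F_i\setminus E$ is present for
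each $i$. These $2N$ sets form a partition, and $n=N$ in $Y$. By \eqref{eq:maximal}, at $\cH$-a.e.\ $x\in Y$ exactly one
set of each pair is present. Let
\[
S=S_E(x):=\{i\colon F_i\cap E\textrm{ is present at }x\}.
\]
Then $E\Delta\bigcup_{i\in S}F_i$ has density zero at $x$. By \eqref{eq:weights} and \eqref{eq:weights 2}, for $\cH$-a.e.\ such $x$ we have
$w_{F_i\cap E}(x)=0$ if $i\notin S$, and $w_{F_i\cap E}(x)=w_i(x)-w_{F_i\setminus E}(x)=w_i(x)$ if $i\in S$. Therefore
\begin{equation}\label{eq:sum of weights}
w_E(x)=\sum_{i\in S}w_i(x),\qquad w_{X\setminus E}(x)=\sum_{i\notin S}w_i(x),
\end{equation}
and \eqref{eq:star} follows from \eqref{eq:weights}.

(ii) With the pairs $(E_j,K_j)$ from \eqref{eq:sigma}, define
\[
\Sigma:=\bigcup_j\,(K_j\cap\partial^*E_j).
\]
By \eqref{eq:theta} and \eqref{eq:theta bounds}, this set is $\sigma$-finite, and $\sigma$ has the same negligible sets as $\cH|_\Sigma$.
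Let $E$ be a set of finite perimeter. By Theorem \ref{thm:general}(iii), $P(E,X\setminus(R_E\cup\Sigma))=0$. Hence
$\partial^*E\setminus(R_E\cup\Sigma)$ is $\cH$-negligible, and then also $\cD$-negligible by Lemma \ref{lem:Hausdorff}. It follows that
\begin{equation}\label{eq:balanced}
P(E,\cdot)=\cD_E=\cD_{X\setminus E}=\tfrac12\cD\quad\textrm{on }\partial^*E\setminus\Sigma.
\end{equation}
Since $P(E,\cdot)$ is concentrated on $\partial^*E$, this proves \eqref{eq:half}.

Let $Y$ be as in (i). If $N\ge2$, then $Y\subset\partial^*F_i$ for every $i$, and \eqref{eq:balanced} gives
$0<w_i=\frac12(w_1+\dots+w_N)$ $\cH$-a.e.\ in $Y\setminus\Sigma$. At such points $N=2$ and $w_1=w_2$.
Conversely, at $\cH$-a.e.\ point of $Y\cap K_j\cap\partial^*E_j$, the set $S_{E_j}$ and its complement are both nonempty, and
$w_{X\setminus E_j}>\theta_{E_j}$ because the pair is unbalanced. By \eqref{eq:star} and \eqref{eq:sum of weights}, this excludes
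both $N=1$ and the case $N=2$, $w_1=w_2$.
\end{proof}

The sides and weights are intrinsic. Indeed, suppose that $\{F_i\}$ and $\{F'_j\}$ are two systems constructed as above
along the same set $Y$. At $\cH$-a.e.\ point of $Y$, each member of either system agrees, up to a set of density zero, with
a nonempty union of members of the other. Hence the systems agree there up to their order, and by \eqref{eq:sum of weights} so do the weights.

\begin{remark}\label{rmk:sharp}
Every function of the form \eqref{eq:star} with positive weights occurs. Let $T$ consist of $N\ge2$ half-lines joined at a point $o$, and let
$X:=[0,1]^k\times T$ with the Euclidean product metric. On the $i$th page $F_i$ use the measure $a_i(y)\,dy\,ds$, where the $a_i$ are
arbitrary Borel functions on $[0,1]^k$ between two positive constants. This is a PI space. On the spine $[0,1]^k\times\{o\}$ we have
$\cD_{F_i}=a_i\,dy$: the lower bound follows by integrating along the half-lines, and the upper bound by testing with
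products $\eta(y)\psi(s/\delta)$ and letting $\delta\to0$. By Theorem \ref{thm:general}, the perimeter measure of
$\bigcup_{i\in S}F_i$ is $\min\{\sum_{i\in S}a_i,\sum_{i\notin S}a_i\}\,dy$.

Nor can $\sigma$-finiteness be improved to local finiteness. Equip $\R$ with $d\m=a\,dx$, where $a\colon\R\to[1,2]$ is
increasing and has a dense set of jumps. Then $\cD_{(-\infty,x]}(\{x\})=a(x-)$ and $\cD_{(x,\infty)}(\{x\})=a(x+)$. Thus $\Sigma$
contains every jump point, and $\cH(\Sigma\cap B)=\infty$ for every ball $B$.
\end{remark}

The first corollary shows that the symmetric tripod of \cite{BPR} is the only way for an isotropic space to fail to be two-sided.

\begin{corollary}\label{cor:isotropic}
In every PI space, the conditions defining isotropicity and two-sidedness hold $\cH$-a.e.\ outside $\Sigma$.
The space is two-sided if and only if $\cH$-a.e.\ point of $\Sigma$ has two sides. It is isotropic if and only if
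$\cH$-a.e.\ point of $\Sigma$ has either two sides, or three sides of equal weight.
\end{corollary}
\begin{proof}
By \eqref{eq:half}, $P(E,\cdot)=P(F,\cdot)$ on $\partial^*E\cap\partial^*F\setminus\Sigma$ for any two sets of finite perimeter.
For disjoint $E,F$, the set $\partial^*E\cap\partial^*F\cap\partial^*(E\cup F)$ consists of the points at which $E$, $F$ and
$X\setminus(E\cup F)$ are all present. At $\cH$-a.e.\ such point $N\ge3$, and so the point lies in $\Sigma$. Conversely, if $N\ge3$ on $Y$,
then this set contains $Y$ when $E=F_1$ and $F=F_2$. This proves the first two claims.

If $N=2$, or if $N=3$ and the weights are equal, then \eqref{eq:star} has the same value for all nonempty proper subsets $S$.
So the stated condition implies isotropicity. Conversely, suppose that the space is isotropic and that $N\ge3$ on $Y$. Splitting $Y$ and
relabeling, we may assume that $0<w_1\le\dots\le w_N$. Comparing $F_1$ with $F_1\cup F_2$, we get
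\[
w_1=\min\{w_1+w_2,\ w_3+\dots+w_N\}\quad\cH\textrm{-a.e.\ in }Y.
\]
This forces $w_3+\dots+w_N=w_1$, that is, $N=3$ and $w_1=w_2=w_3$.
\end{proof}

Next we describe how the two parts of a decomposable set can touch.

\begin{corollary}\label{cor:decomposable}
Let $F,G$ be disjoint sets of finite perimeter. Then $P(F\cup G,X)=P(F,X)+P(G,X)$ if and only if
\[
\cD_F+\cD_G\le\cD_{X\setminus(F\cup G)}\quad\textrm{on }\partial^*F\cap\partial^*G.
\]
In that case $\cH(\partial^*F\cap\partial^*G\setminus\Sigma)=0$.
\end{corollary}
\begin{proof}
All three perimeter measures are concentrated on $Y_0:=\partial^*F\cup\partial^*G$. Put $a:=w_F$, $b:=w_G$ and
$c:=w_{X\setminus(F\cup G)}$. By \eqref{eq:weights}, the perimeters add up exactly when equality holds $\cH$-a.e.\ in
\[
\min\{a+b,c\}\le\min\{a,b+c\}+\min\{b,a+c\}.
\]
Equality holds if $ab=0$ or $a+b\le c$. Otherwise the left-hand side is $c$, while each of the four possible values of the
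right-hand side exceeds $c$. By \eqref{eq:weights 2}, the set $\{ab>0\}$ is $\partial^*F\cap\partial^*G$ up to an $\cH$-negligible set.
This proves the equivalence. Finally, \eqref{eq:balanced} gives $c=0<a+b$ $\cH$-a.e.\ in $\partial^*F\cap\partial^*G\setminus\Sigma$.
\end{proof}

This condition is preserved when $F$ and $G$ are made smaller. That explains the hereditary property
\cite[Proposition 3.1]{L}, on which the decomposition theorem of \cite{L} rests.

For a Borel function $u\in\BV(X)$, let $u^\vee(x)$ be the infimum of the numbers $t$ for which $\{u>t\}$ is not present at $x$. Let
$u^\wedge:=-(-u)^\vee$, and let $J_u:=\{u^\wedge<u^\vee\}$ be the jump set. Both $u^\wedge$ and $u^\vee$ are finite $\cH$-a.e.\
\cite[Lemma 3.2]{KKST}. The coarea formula \cite[Proposition 4.2]{M} states that
$\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt$ for Borel sets $A$. Hence there is a countable dense set $T\subset\R$ of levels for which
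$\{u>t\}$ has finite perimeter, and $J_u\subset\bigcup_{t\in T}\partial^*\{u>t\}$ is $\sigma$-finite. So Theorem \ref{thm:PI}(i)
applies to $J_u$, and the next result describes the whole variation measure.

\begin{corollary}\label{cor:BV}
Let $u\in\BV(X)$, and let $Y$ be as in Theorem \ref{thm:PI}(i). At $\cH$-a.e.\ $x\in Y$, the function $u$ has a finite approximate
limit $u_i(x)$ within each side $F_i$, and
\[
\|Du\|(A)=\int_A\ \min_{c\in\R}\sum_{i=1}^Nw_i|u_i-c|\,d\cH\quad\textrm{for all Borel sets }A\subset Y.
\]
In particular, $\|Du\|=\frac12(u^\vee-u^\wedge)\cD$ on $J_u\setminus\Sigma$. For Borel sets $A\subset X\setminus J_u$,
\[
\|Du\|(A)=\frac12\int_\R\cD(A\cap\partial^*\{u>t\})\,dt.
\]
\end{corollary}
\begin{proof}
Let $u_i(x)$ be the infimum of the numbers $t$ for which $F_i\cap\{u>t\}$ is not present at $x$. For $\cH$-a.e.\ $x\in Y$ and all $t\in T$,
exactly one of $F_i\cap\{u>t\}$ and $F_i\cap\{u\le t\}$ is present at $x$. Since $T$ is dense, the first set has density zero for all
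$t>u_i(x)$, and the second for all $t<u_i(x)$. Thus $u_i(x)$ is the approximate limit within $F_i$. Moreover
$u^\wedge=\min_iu_i$ and $u^\vee=\max_iu_i$, so these limits are finite $\cH$-a.e.

Put $W^+(t):=\sum_{u_i>t}w_i$ and $W^-(t):=\sum_{u_i\le t}w_i$. For all but countably many $t$, the sets $Y\cap\{u_i=t\}$ are
$\cH$-negligible. Hence \eqref{eq:star}, the coarea formula and Tonelli's theorem give
\[
\|Du\|(A)=\int_A\int_\R\min\{W^+(t),W^-(t)\}\,dt\,d\cH.
\]
For every $c\in\R$ we have $\sum_iw_i|u_i-c|=\int_{-\infty}^cW^-\,dt+\int_c^\infty W^+\,dt$. This is at least the inner integral above,
with equality when $c$ is a point at which the nonincreasing function $W^+-W^-$ changes sign. The first formula follows.
The second is the case $N=2$, $w_1=w_2$.

If $x\in\partial^*\{u>t\}$, then $u^\wedge(x)\le t\le u^\vee(x)$. So the sets $\partial^*\{u>t\}\setminus J_u$ are pairwise disjoint, and only
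countably many of them meet $\Sigma$ in positive $\cH$-measure. The last formula now follows from the coarea formula,
\eqref{eq:half} and Lemma \ref{lem:Hausdorff}.
\end{proof}

Finally, in a group there is no exceptional set. For Carnot groups, two-sidedness was proved in \cite[Proposition 2.18]{BLP}.

\begin{corollary}\label{cor:groups}
Suppose that the PI space $X$ is a topological group, that $d$ is left invariant, and that $\m$ is a left Haar measure.
Then $\cH(\Sigma)=0$. Thus $X$ is two-sided, and $P(E,\cdot)=\frac12\cD|_{\partial^*E}$ for every set of finite perimeter $E$.
\end{corollary}
\begin{proof}
Let $h\in X$. Left translations preserve $d$ and $\m$, so \eqref{eq:half} holds also with $h\Sigma$ in place of $\Sigma$. For
$A:=K_j\cap\partial^*E_j\setminus h\Sigma$ and some $\kappa>0$, we get
\[
2P(E_j,A)=\cD(A)=\cD_{E_j}(A)+\cD_{X\setminus E_j}(A)\ge(2+\kappa)P(E_j,A).
\]
Hence $P(E_j,A)=0$ for all $j$, and so $\sigma(h\Sigma)=\sigma(X)$. By the Lebesgue density theorem we have $\m(\Sigma)=0$, and
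inversion preserves the sets of zero Haar measure. By Tonelli's theorem,
\[
\int_X\sigma(h\Sigma)\dm(h)=\int_X\m(x\Sigma^{-1})\,d\sigma(x)=0.
\]
Thus $\sigma=0$, which means that $\cH(\Sigma)=0$. Then also $\cD(\Sigma)=0$, and the remaining claims follow from
Corollary \ref{cor:isotropic} and \eqref{eq:half}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ADM}L. Ambrosio and S. Di Marino,
\textit{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AMP}L. Ambrosio, M. Miranda, Jr., and D. Pallara,
\textit{Special functions of bounded variation in doubling metric measure spaces},
Calculus of variations: topics from the mathematical heritage of E. De Giorgi,
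Quad. Mat. 14, Caserta, 2004, 1--45.

\bibitem{APS}L. Ambrosio, E. Pasqualetto, and N. Shanmugalingam,
\textit{On the equivalence of BV notions in metric measure spaces},
arXiv:2606.22899.

\bibitem{BGT}E. Barozzi, E. Gonzalez, and I. Tamanini,
\textit{The mean curvature of a set of finite perimeter},
Proc. Amer. Math. Soc. 99 (1987), 313--316.

\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BLP}P. Bonicatto, P. Lahti, and E. Pasqualetto,
\textit{A topological characterization of indecomposable sets of finite perimeter},
arXiv:2512.18319.

\bibitem{BPR}P. Bonicatto, E. Pasqualetto, and T. Rajala,
\textit{Indecomposable sets of finite perimeter in doubling metric measure spaces},
Calc. Var. Partial Differential Equations 59 (2020), Paper No. 63.

\bibitem{BNP}C. Brena, F. Nobili, and E. Pasqualetto,
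\textit{Maps of bounded variation from PI spaces to metric spaces},
arXiv:2306.00768.

\bibitem{BPS}E. Bru\`e, E. Pasqualetto, and D. Semola,
\textit{Constancy of the dimension in codimension one and locality of the unit normal on $\mathsf{RCD}(K,N)$ spaces},
arXiv:2109.12585.

\bibitem{CKS}I. Caama\~no, J. Kline, and N. Shanmugalingam,
\textit{Fine properties of metric space-valued mappings of bounded variation in metric measure spaces},
arXiv:2308.10353.

\bibitem{Ch}G. Choquet,
\textit{Theory of capacities},
Ann. Inst. Fourier (Grenoble) 5 (1953--54), 131--295.

\bibitem{DCP}E. De Giorgi, F. Colombini, and L. C. Piccinini,
\textit{Frontiere orientate di misura minima e questioni collegate},
Scuola Normale Superiore, Pisa, 1972.

\bibitem{Ke}A. S. Kechris,
\textit{Classical descriptive set theory},
Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KKST}J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
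\textit{Pointwise properties of functions of bounded variation in metric spaces},
Rev. Mat. Complut. 27 (2014), 41--67.

\bibitem{KLLS}R. Korte, P. Lahti, X. Li, and N. Shanmugalingam,
\textit{Notions of Dirichlet problem for functions of least gradient in metric measure spaces},
Rev. Mat. Iberoam. 35 (2019), 1603--1648.

\bibitem{L}P. Lahti,
\textit{A note on indecomposable sets of finite perimeter},
Adv. Calc. Var. 16 (2023); arXiv preprint, March 2021.

\bibitem{LS}P. Lahti and N. Shanmugalingam,
\textit{Fine properties and a notion of quasicontinuity for BV functions on metric spaces},
J. Math. Pures Appl. (9) 107 (2017), 150--182.

\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{Mo}R. L. Moore,
\textit{Concerning triods in the plane and the junction points of plane continua},
Proc. Nat. Acad. Sci. U.S.A. 14 (1928), 85--88.

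\bibitem{S}T. Schmidt,
\textit{Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data},
arXiv:2302.13396.

\bibitem{Y}W. H. Young,
\textit{On the distinction of right and left at points of discontinuity},
Quart. J. Pure Appl. Math. 39 (1908), 67--83.

\end{thebibliography}
\end{document}
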